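# Model predictive control attains the infinite-horizon Pareto front without dissipativity or terminal conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eichfelder, Grüne, Krügel and Schießl [1] reduced the dissipativity assumption in multiobjective model predictive control (MPC) from all objectives to one. They asked whether the closed loop is efficient on the infinite horizon. We show that for their algorithms it is in general not. We then solve the underlying problem with no dissipativity, turnpike property or terminal condition. For every compact, continuous, control-invariant system, an explicit receding-horizon feedback approaches every long-run performance vector that any controller can guarantee. If the attainable performance does not depend on the initial state, the closed loop is also nearly efficient on every time window. Under controllability, the error per step is $O(1/N)$ in the horizon $N$, and this order is sharp.

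## 1. Known results and what is new

The literature is cited from memory, and novelty is claimed to the best of my knowledge.

**One objective.** Under controllability and strict dissipativity at a steady state, economic MPC has three standard guarantees [2, 3]:

- The long-run average cost is optimal up to an error $\delta(N)\to0$.
- The cost over $K$ steps is optimal up to $K\delta_1(N)+\delta_2(K)$ among trajectories ending near the steady state.
- The steady state is practically asymptotically stable.

With terminal conditions the factor $K$ disappears [4]. When optimal operation is periodic, plain MPC can fail for arbitrarily long horizons [5]. Linearly decreasing stage weights repair this, under strict dissipativity with respect to a periodic orbit [6]. More general regimes have been treated using dissipativity and terminal ingredients [7].

**Several objectives.** Approximate infinite-horizon efficiency is known when all costs are stabilizing at a common equilibrium [8]. The objectives then have no long-run conflict. In [1] only the first cost must be strictly dissipative, but the closed loop converges to that cost's optimal equilibrium, and efficiency is left open. A fixed weighted sum is covered by the scalar theory when it is strictly dissipative, which can fail even if each cost is [9].

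**New results.** Theorems 1 and 2 give the first two standard guarantees along the entire Pareto front, without dissipativity. Optimal operation may be stationary, periodic, aperiodic, or a time-sharing of several regimes. Theorem 3 gives stability when the chosen trade-off is a strictly dissipative steady state. Theorem 4 shows that any efficient finite-horizon solution can be used to select the trade-off. Section 7 treats the algorithms of [1], and Section 8 proves sharpness.

**Borrowed ideas.**

- Decreasing stage weights come from [6]. Our weights make dynamic programming a Halpern iteration. Lemma 3 is a one-sided form of the estimate of Sabach–Shtern (2017), used for value iteration by Lee–Ryu (2025). Related vanishing-discount results are due to Hordijk–Tijms (1975) and Grüne (1998).
- Steering a vector average by adaptive weights goes back to Blackwell (1956) and, for Markov systems, Shimkin–Shwartz (1993). We use the gradient inequality of Zinkevich (2003).
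- Comparing with earlier iterates, as in Lemma 4, appears in Shamir–Zhang (2013).
- The cutting argument for Theorem 4 is modelled on Burago's work on periodic metrics (1992).

## 2. Setting and main results

Let $X,U$ be compact metric spaces. Let $Z\subset X\times U$ be closed, with $U(x)=\{u:(x,u)\in Z\}$ nonempty for every $x$. Let
$$f:Z\to X,\qquad \ell:Z\to[0,1]^s$$
be continuous. Thus $X$ is control invariant, and the range of $\ell$ is a normalization. These are the only standing assumptions.

A *path* is a sequence $z_j=(x_j,u_j)\in Z$ with $x_{j+1}=f(z_j)$. Its cost over $n$ steps is $J^n(x_0,\mathbf u)=\sum_{j<n}\ell(z_j)$. Vector inequalities and upper limits are componentwise. We write $\mathbf 1=(1,\dots,1)$, and $\Delta$ is the probability simplex in $\mathbb R^s$.

### The benchmark

Let $\mathcal A(x)$ be the set of $y\in\mathbb R^s$ such that some path from $x$ has $\limsup_n J^n/n\le y$.

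Let $\mathcal A$ be the set of $y$ that can be *guaranteed*: for each $\varepsilon>0$ there is $n\ge1$ such that, from every state, some path has $J^n\le n(y+\varepsilon\mathbf 1)$. If $U(\cdot)$ is lower semicontinuous, for example constant, then $\mathcal A=\bigcap_x\mathcal A(x)$ by Lemma 1.

The set $\mathcal A$ is closed, upward closed, and contained in $[0,\infty)^s$. Its minimal elements, the *Pareto points*, lie in $[0,1]^s$. For a reference vector $r\in[0,1]^s$, put
$$\tau(r)=\min\{t:r+t\mathbf 1\in\mathcal A\},\qquad r^*=r+\tau(r)\mathbf 1 .$$
No vector of $\mathcal A$ is smaller than $r^*$ in every component. If $r$ is a Pareto point, then $r^*=r$.

For $w\in\Delta$, define
$$V_n^w(x)=\min_{\mathbf u}w\cdot J^n(x,\mathbf u),\qquad H_N=\sup_{n\le N,\ w\in\Delta,\ x,x'\in X}\big(V_n^w(x)-V_n^w(x')\big).$$

### The controller

Fix $N\ge2$, $r\in[0,1]^s$ and $w_0\in\Delta$. Put $\eta=1/(sN^2)$. At time $k$:

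1. Among the $N$-step paths $(z'_j)$ from $x_k$, choose any minimizer of
$$\sum_{j=0}^{N-1}\frac{(N-j)(N-j+1)}{N(N+1)}\;w_k\cdot\ell(z_j').$$
2. Apply its first input $u_k$, and set $z_k=(x_k,u_k)$.
3. Set $w_{k+1}=\Pi_\Delta\big(w_k+\eta(\ell(z_k)-r)\big)$, where $\Pi_\Delta$ is the Euclidean projection.

This is a time-invariant feedback of $(x_k,w_k)$. It needs no knowledge of $\mathcal A$, $r^*$ or the optimal operating regime. We write $L_{a,b}=\sum_{k=a}^{b-1}\ell(z_k)$ for the closed-loop cost.

**Theorem 1 (every guarantee is attained).** There is a sequence $\delta_N\to0$, depending only on $(Z,f,\ell)$, such that for all $r,x_0,w_0$ and all $0\le a<b$,
$$L_{a,b}\le (b-a)(r^*+\delta_N\mathbf 1)+(s+1)N^2\mathbf 1 .$$
In particular, $\limsup_K L_{0,K}/K\le r^*+\delta_N\mathbf 1$. Moreover, $\delta_N\le(8H_N+2)/N$.

For the next two theorems, initialize the weight by the finite-horizon concave problem
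$$w_0\in\arg\max_{w\in\Delta}\big(V_N^w(x_0)/N-w\cdot r\big).\tag{I}$$

**Theorem 2 (efficiency on every window).** Use (I), and put $\varepsilon_N=(3s+5)(13H_N+3)/N$.

**(a)** Let $0\le a<b$ and $K=b-a$. Every $K$-step path from $x_a$ to $x_b$ satisfies
$$w_a\cdot\big(L_{a,b}-J^K(x_a,\mathbf u')\big)\le K\varepsilon_N .$$
Hence no such path improves all objectives by more than $K\varepsilon_N$. For paths with an arbitrary final state, add $3H_N$ to the bound.

**(b)** We have $\varepsilon_N\to0$ if and only if $\mathcal A(x)=\mathcal A$ for all $x$. In that case, if $r$ is a Pareto point, all limit points of $(L_{0,K}/K)_K$ tend to $r$ as $N\to\infty$.

Explicit rates follow from a weak controllability condition.

> **(C)** There is $H\ge0$ such that, for every $n$-step path from any $x'$ and every $x$, some path from $x$ satisfies $J^n(x,\mathbf u)\le J^n(x',\mathbf u')+H\mathbf 1$.

Condition (C) gives $H_N\le H$, so **both $\delta_N$ and $\varepsilon_N$ are $O(1/N)$**. It holds in each of these cases:

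- Any state can be steered to any other in at most $M$ steps. Steer to $x'$ and copy the inputs, which gives $H=M$.
- $Z=X\times U$, and, uniformly in $u$, $f(\cdot,u)$ is a contraction and $\ell(\cdot,u)$ is Lipschitz. Copy the inputs.
- $s=1$, and the problem is dissipative with bounded storage at a steady state or periodic orbit reachable in bounded time. All $V_n(x)$ are then within a constant of $n$ times that orbit's mean cost.

**Theorem 3 (stability).** Assume (C), fix $r$, and use (I). Let $z^e=(x^e,u^e)$ be an equilibrium with two properties.

1. For every $w\in\Delta$ with $w\cdot r^*=\min_{y\in\mathcal A}w\cdot y$, there are $\alpha\in\mathcal K_\infty$ and a bounded function $\lambda$, continuous at $x^e$, such that
$$w\cdot(\ell(z)-\ell(z^e))+\lambda(x)-\lambda(f(z))\ge\alpha(d(x,x^e))\quad\text{for all }z=(x,u)\in Z.$$
2. There is $m\ge1$ such that, for every neighbourhood of $z^e$, any two states sufficiently near $x^e$ are joined by an $m$-step path in that neighbourhood.

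Then for every $\varepsilon>0$ there is $n$ such that $d(x_k,x^e)\le\varepsilon$ whenever $N\ge n$ and either $k\ge n$ or $d(x_0,x^e)\le1/n$.

**Theorem 4 (any first efficient solution can be sustained).** Assume (C), and put $G=(s+1)(H+2)$.

**(a)** For all $y\in\mathcal A$, $x\in X$ and $n\ge1$, some path from $x$ has $J^n\le ny+G\mathbf 1$.

**(b)** Let $\mathbf u^*$ be any efficient solution for $J^N(x_0,\cdot)$, and put $r=J^N(x_0,\mathbf u^*)/N$. Then $-G/N\le\tau(r)\le H/N$.

With this $r$, the closed-loop average is at most $r+\frac{9H+2}{N}\mathbf 1$, and no control has an upper average below $r-\frac GN\mathbf 1$ in every component. The solution $\mathbf u^*$ need not minimize any weighted sum.

## 3. Preliminaries

**Lemma 1.** We have $\mathcal A\subset\bigcap_x\mathcal A(x)$, with equality if $U(\cdot)$ is lower semicontinuous.

*Proof.* Let $y\in\mathcal A$, and let $n_j$ be a block length for $\varepsilon=1/j$. Concatenate blocks of type $1$, then of type $2$, and so on, passing to type $j+1$ only after time $jn_{j+1}$. The unfinished block at time $K$ has length $o(K)$, so $\limsup J^K/K\le y$.

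Conversely, let $y\in\bigcap_x\mathcal A(x)$ and $\varepsilon>0$. The sets
$$O_n=\{x:\ J^n(x,\mathbf u)<n(y+\varepsilon\mathbf 1)\text{ for some path}\}$$
cover $X$. They are open, because lower semicontinuity lets us approximate a finite path, step by step, from nearby states. So $O_1,\dots,O_{n_0}$ cover $X$ for some $n_0$. Concatenation gives, from every state, $J^K\le K(y+\varepsilon\mathbf 1)+n_0\mathbf 1$ for all $K$. Hence $y\in\mathcal A$. ∎

Let $\overline V_n(w)=\sup_xV_n^w(x)$ and $\underline V_n(w)=\inf_xV_n^w(x)$. These sequences are subadditive and superadditive, respectively. By Fekete's lemma, $\rho(w)=\lim_n\overline V_n(w)/n$ exists and $\underline V_n(w)\le n\rho(w)\le\overline V_n(w)$. Therefore
$$|V_n^w(x)-n\rho(w)|\le H_N\qquad(n\le N),\tag{1}$$
$$\rho(w)\le w\cdot y\qquad(y\in\mathcal A).\tag{2}$$

For $w,w'\in\Delta$ and $y\in[0,1]^s$, we have $|(w-w')\cdot y|\le\frac12|w-w'|_1$. Thus $\overline V_n/n$, $\underline V_n/n$ and $\rho$ are $\frac12$-Lipschitz in $w$. Pointwise convergence on $\Delta$ is therefore uniform, and
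$$\gamma_m:=\max_w\big(\overline V_m(w)/m-\rho(w)\big)\to0 .$$

Put
$$g^w=w\cdot\ell-\rho(w),\qquad \varphi(w)=\rho(w)-w\cdot r .$$
Both are $1$-Lipschitz in $w$ for $|\cdot|_1$, and $|g^w|\le1$. Since projection is nonexpansive in the Euclidean norm $|\cdot|$,
$$|w_{k+1}-w_k|_1\le s\eta=N^{-2}.\tag{3}$$

With $c_n=n(n+1)/2$, define
$$v_n^w(x)=\min_{\mathbf u}\sum_{j<n}\frac{c_{n-j}}{c_n}\,g^w(z_j),\qquad v_0^w=0,\qquad h^w=v_N^w .$$
The minimizers for $h^{w_k}(x_k)$ are exactly those of step 1. The coefficients lie in $[0,1]$, so
$$|h^w|\le N,\qquad |h^{w_{k+1}}-h^{w_k}|\le1/N.\tag{4}$$

Finally, put $D_N=\min\{2H_N,\ \inf_{m\ge1}(N\gamma_m+m)\}$. Then $D_N\ge0$ and $D_N/N\to0$.

**Lemma 2.** For $1\le n\le N$, we have $-H_N\le v_n^w\le D_N$.

*Proof.* By summation by parts, the sum defining $v_n^w$ is a convex combination of the partial sums $S_j=\sum_{i<j}g^w(z_i)$, $1\le j\le n$. By (1), every path has $S_j\ge-H_N$.

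On a path optimal for $V_n^w(x)$, we have $S_n\le H_N$ and $S_n-S_j\ge-H_N$. So $S_j\le2H_N$.

On a concatenation of optimal $m$-step paths, each full block contributes at most $m\gamma_m$, and an unfinished block at most $m$. So $S_j\le N\gamma_m+m$. ∎

The next lemma replaces dissipativity. It shows that the controller's own value function nearly solves the average-cost Bellman equation.

**Lemma 3.** For every $z=(x,u)\in Z$,
$$g^w(z)\ge h^w(x)-h^w(f(z))-4H_N/N.\tag{5}$$
If $u$ is the first input of a minimizer for $h^w(x)$, then
$$g^w(z)\le h^w(x)-h^w(f(z))+4D_N/N.\tag{6}$$

*Proof.* Drop the index $w$. For bounded $\psi$, let $T\psi(x)=\inf_{u\in U(x)}[g(x,u)+\psi(f(x,u))]$. Then
$$\inf(\psi-\psi')\le T\psi-T\psi'\le\sup(\psi-\psi').$$
Dynamic programming gives $v_n=T(\beta_nv_{n-1})$, where $\beta_n=c_{n-1}/c_n=(n-1)/(n+1)$.

Let $\mu_n=\sup(v_n-v_{n-1})$. For $2\le n\le N$ we have $\beta_n-\beta_{n-1}=1/c_n$, so Lemma 2 gives
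$$\mu_n\le\sup(\beta_nv_{n-1}-\beta_{n-1}v_{n-2})\le\beta_{n-1}\mu_{n-1}+D_N/c_n .$$
Multiplying by $c_{n-1}$ yields $c_{n-1}\mu_n\le c_{n-2}\mu_{n-1}+D_N$. Since $c_0=0$, summation gives $\mu_N\le2D_N/N$. Consequently,
$$v_N-\beta_Nv_{N-1}=\beta_N(v_N-v_{N-1})+\tfrac{2}{N+1}v_N\le4D_N/N .$$
The same argument with infima and $v_n\ge-H_N$ gives $v_N-\beta_Nv_{N-1}\ge-4H_N/N$.

Now use $v_N(x)\le g(z)+\beta_Nv_{N-1}(f(z))$, which is an equality for an optimal first input. ∎

## 4. Proof of Theorem 1

Set $\delta_N=(4D_N+2)/N$. Then $\delta_N\to0$ and $\delta_N\le(8H_N+2)/N$. By (6) and (4),
$$w_k\cdot(\ell(z_k)-r)\le\varphi(w_k)+h^{w_k}(x_k)-h^{w_{k+1}}(x_{k+1})+\frac{4D_N+1}{N}.$$
For any $w\in\Delta$, nonexpansiveness of the projection gives
$$(w-w_k)\cdot(\ell(z_k)-r)\le\frac{|w_k-w|^2-|w_{k+1}-w|^2}{2\eta}+\frac{\eta s}{2}.$$
Add these inequalities, use $\eta s/2\le1/N$, and sum over $a\le k<b$. With $K=b-a$,
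$$\begin{aligned}
&w\cdot(L_{a,b}-Kr)+\frac{|w_b-w|^2-|w_a-w|^2}{2\eta}\\
&\qquad\le\sum_{k=a}^{b-1}\varphi(w_k)+h^{w_a}(x_a)-h^{w_b}(x_b)+K\delta_N .
\end{aligned}\tag{7}$$

Let $\varphi^*=\max_\Delta\varphi$, and take $w$ to be each unit vector in turn. Since $|w_a-w|^2\le2$ and $2N\le N^2$, we obtain
$$L_{a,b}\le K\big(r+(\varphi^*+\delta_N)\mathbf 1\big)+(s+1)N^2\mathbf 1 .$$
By (2), $\varphi^*\le\tau(r)$. This proves the theorem. ∎

Taking $a=0$, then $N$ large, then $K$ large shows that $r+\varphi^*\mathbf 1\in\mathcal A$. So we have also proved
$$\tau(r)=\max_{w\in\Delta}\big(\rho(w)-w\cdot r\big)\qquad(r\in[0,1]^s).\tag{8}$$

## 5. Proof of Theorem 2

A trajectory that moves between different Pareto points is generally inefficient. We must therefore show that the weights are nearly optimal at every time. Put
$$e(w)=\tau(r)-\varphi(w)\ge0,\qquad \sigma=(13H_N+3)/N .$$

**Lemma 4.** Under (I), $e(w_k)\le(3s+4)\sigma$ for all $k$.

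*Proof.* By (1) and (I), $e(w_0)\le2H_N/N\le\sigma$.

Consider a window of length $K=b-a\ge N$. Cut it into at most $2K/N$ pieces of length at most $N$. Then (1) gives
$$w\cdot(L_{a,b}-Kr)\ge K\varphi(w)-2KH_N/N .$$
Lemma 2 gives $h^{w_a}(x_a)-h^{w_b}(x_b)\le3H_N\le3KH_N/N$. Substituting in (7), we get for every $w\in\Delta$
$$\frac{|w_b-w|^2-|w_a-w|^2}{2\eta}\le\sum_{k=a}^{b-1}\Big(e(w)-e(w_k)+\sigma-\frac1N\Big).\tag{9}$$

Suppose that $e(w_b)>e(w_0)+3(s+1)\sigma$ for some $b$. For $j=0,\dots,s$, put $\theta_j=e(w_0)+3j\sigma$, and let $t_j$ be the last time $k\le b$ with $e(w_k)\le\theta_j$. Set
$$K_j=b-t_j,\qquad p_j=w_{t_j}-w_b .$$

By (3), $e(w_k)$ changes by at most $N^{-2}$ per step. It rises by more than $3\sigma\ge1/N$ between $t_j$ and $b$, so $K_j\ge N$. Also, $e(w_k)\ge\theta_j-N^{-2}$ for $t_j\le k\le b$.

For $i\le j$, apply (9) with $a=t_j$ and $w=w_{t_i}$:
$$\frac{2p_i\cdot p_j-|p_j|^2}{2\eta}\le K_j(\theta_i-\theta_j+\sigma).$$
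For $i=j$ this reads $|p_j|^2/(2\eta)\le K_j\sigma$. For $i<j$ the right side is at most $-2K_j\sigma$. Adding the two inequalities gives $p_i\cdot p_j<0$ whenever $i<j$.

The $s+1$ vectors $p_j$ lie in the $(s-1)$-dimensional space $\mathbf 1^\perp$. So they satisfy a nontrivial relation $\sum\xi_jp_j=0$ with $\sum\xi_j=0$, and coefficients of both signs occur. Then
$$0\le\Big|\sum_{\xi_i>0}\xi_ip_i\Big|^2=\sum_{\xi_i>0>\xi_j}\xi_i|\xi_j|\,p_i\cdot p_j<0,$$
a contradiction. ∎

**Part (a).** Take $w=w_a$ in (7). Use $\varphi(w_k)\le\varphi(w_a)+e(w_a)$ and $h^{w_b}\ge h^{w_a}-K/N$ to get
$$w_a\cdot L_{a,b}\le K\big(\rho(w_a)+e(w_a)+\delta_N+\tfrac1N\big)+h^{w_a}(x_a)-h^{w_a}(x_b).$$
For a competing path ending at $x'$, summing (5) gives
$$w_a\cdot J^K(x_a,\mathbf u')\ge K\big(\rho(w_a)-\tfrac{4H_N}{N}\big)+h^{w_a}(x_a)-h^{w_a}(x').$$
The difference is at most
$$K(e(w_a)+\sigma)+h^{w_a}(x')-h^{w_a}(x_b).$$
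The first term is at most $K\varepsilon_N$ by Lemma 4. The remainder vanishes if $x'=x_b$, and is always at most $3H_N$.

**Part (b).** Suppose $H_N=o(N)$. Let $y$ be a limit point of the averages along any path. By (1), $w\cdot y\ge\rho(w)$ for all $w$, so $y\in\mathcal A$ by (8). Together with Lemma 1, this gives $\mathcal A(x)=\mathcal A$.

Now let $r$ be a Pareto point. The limit points of the closed-loop averages lie in $\mathcal A$ and are at most $r+\delta_N\mathbf 1$. Any accumulation point of these as $N\to\infty$ lies in $\mathcal A$ and is at most $r$, so it equals $r$.

Conversely, suppose $\mathcal A(x)=\mathcal A$ for all $x$. Fix $w$, and let $\underline\rho=\lim_n\underline V_n(w)/n$. The space of infinite paths is compact, and the shift on it is continuous. For each $n$, choose a path whose first $n$ steps attain $\underline V_n(w)$, and take the uniform measure on its first $n$ shifts. A weak limit point $\pi$ of these measures is shift invariant, with $\int w\cdot\ell(z_0)\,d\pi=\underline\rho$.

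By Birkhoff's ergodic theorem, some path has a limiting average $y$ with $w\cdot y\le\underline\rho$. By hypothesis $y\in\mathcal A$, so (2) gives $\rho(w)\le\underline\rho$. Hence $(\overline V_n-\underline V_n)/n\to0$ pointwise, and uniformly by the common Lipschitz bound. Thus $H_N=o(N)$. ∎

## 6. Proofs of Theorems 3 and 4

**Proof of Theorem 3.** Suppose the conclusion fails for some $\varepsilon$. For each $n$ there is then a closed loop with horizon $N_n\ge n$ and a time $k_n$ such that $d(x_{k_n},x^e)>\varepsilon$, and either $k_n\ge n$ or $d(x_0,x^e)\le1/n$.

Along a subsequence, either $k_n\to\infty$, or $k_n$ is constant and the initial states tend to $x^e$. Shift time so that $k_n$ becomes $0$. By a diagonal argument, the closed loops converge pointwise to a path $(\bar z_j)$ with $d(\bar x_0,x^e)\ge\varepsilon$. This path either is two-sided or starts at $x^e$.

By (3), we may assume that the shifted weights converge to a constant $w$. Lemma 4 gives $e(w)=0$, that is, $w\cdot r^*=\rho(w)$. By (2), hypothesis 1 applies to $w$. Let $\tilde\ell$ denote the left side of its inequality.

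By (C), from any state some $K$-step path costs at most $K\ell(z^e)+H\mathbf 1$. Apply Theorem 2(a) on a fixed window and let $n\to\infty$:
$$\sum_{j=a}^{b-1}\tilde\ell(\bar z_j)\le4H+2\sup|\lambda| .$$
So $\sum_j\alpha(d(\bar x_j,x^e))<\infty$, and $\bar x_j\to x^e$ at each infinite end of the path.

Fix $\theta>0$. We can choose $a\le0<b$ with $b-a\ge2m$ and with $\bar x_a,\bar x_b$ as close to $x^e$ as we wish. For large $n$, hypothesis 2 then gives a competitor with the closed loop's endpoints: move to $x^e$, rest there, and move to the final state. We can arrange that each of its costs exceeds the corresponding component of $(b-a)\ell(z^e)$ by at most $\theta$, and that $|\lambda(\bar x_a)-\lambda(\bar x_b)|\le\theta$.

Theorem 2(a), now without the additive constant, gives in the limit
$$\alpha(\varepsilon)\le\sum_{j=a}^{b-1}\tilde\ell(\bar z_j)\le2\theta .$$
This is false for small $\theta$. ∎

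For Theorem 4 we use the following result.

> **Stromquist–Woodall [10].** Given $q$ nonatomic probability measures on an interval and $t\in[0,1]$, some union of at most $q$ intervals has measure $t$ for each of them.

**Proof of Theorem 4.** (a) Fix $\varepsilon>0$. Concatenation gives a path of some length $P\ge n$ with cost at most $P(y+\varepsilon\mathbf 1)$. Put $F(t)=\ell(z_{\lfloor t\rfloor})$ on $[0,P)$.

Apply the cited theorem, with fraction $n/P$, to the normalizations of the $s+1$ measures $dt$ and $(1+F_i(t))\,dt$. We obtain a union $B$ of at most $s+1$ disjoint intervals with
$$|B|=n,\qquad \int_BF\le n(y+\varepsilon\mathbf 1).$$

Shrink each interval to integer endpoints, discarding it if it contains no integer. This loses total length at most $2(s+1)$ and does not increase the cost. The remaining intervals are segments of the path.

Starting from $x$, imitate these segments one after another using (C), at an extra cost of at most $H$ each. Add arbitrary steps until the length is $n$. The total cost is at most $n(y+\varepsilon\mathbf 1)+G\mathbf 1$. Let $\varepsilon\to0$, using compactness of the set of $n$-step paths from $x$.

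(b) By (C), $r+(H/N)\mathbf 1\in\mathcal A$, which gives the upper bound. By (a) with $y=r^*$, some path from $x_0$ costs at most $J^N(x_0,\mathbf u^*)+(N\tau(r)+G)\mathbf 1$. Efficiency of $\mathbf u^*$ forces $N\tau(r)+G\ge0$. ∎

## 7. The question for the original algorithms

### A negative answer

In this subsection we use the Euclidean setting of [1], under its Assumptions 3.1 and 4.4. Thus, for some $\alpha\in\mathcal K_\infty$,
$$\tilde\ell_1(z)=\ell_1(z)-\ell_1(z^e)+\lambda_1(x)-\lambda_1(f(z))\ge\alpha(|z-z^e|),$$
where $\lambda_1$ is continuous at $x^e$ and vanishes there.

For an infinite path from $x_0$, put $E(\mathbf u)=\sum_k\tilde\ell_1(z_k)$. By [1, Lemma 4.2], $E$ is finite along the closed loops of both algorithms of [1], for every horizon and selection rule.

**Proposition 5.** Assume that:

- $z^e$ is interior to the constraints, and $f,\ell$ are $C^2$ near it;
- the linearization at $z^e$ is controllable;
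- $\tilde\ell_1(z)\ge c|z-z^e|^2$ near $z^e$, for some $c>0$;
- some $C^2$ curve of equilibria $z(t)$, $|t|<t_0$, has $z(0)=z^e$ and $(\ell_i\circ z)'(0)<0$ for all $i\ge2$.

Let $E(\mathbf u)<\infty$ and $\Gamma=E(\mathbf u)-\inf E>0$. Then there is $c'>0$ such that, for all large $K$, some path $\mathbf u'$ with the same states at times $0$ and $K$ satisfies
$$J_1^K(\mathbf u')\le J_1^K(\mathbf u)-\Gamma/2,\qquad J_i^K(\mathbf u')\le J_i^K(\mathbf u)-c'\sqrt K\quad(i\ge2).$$

For two objectives, the last hypothesis says only that $z^e$ is not a critical point of $\ell_2$ on the manifold of equilibria. The closed loop is then either optimal for the first objective alone or strictly dominated on all long horizons.

*Proof.* Normalize $\ell(z^e)=0$. A path with finite $E$ converges to $z^e$ and has $\sum_k|z_k-z^e|^2<\infty$. Cauchy–Schwarz, applied to tails, gives $J_i^K=o(\sqrt K)$ for all $i$. Also, $J_1^K\to E-\lambda_1(x_0)$.

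Choose $\bar{\mathbf u}$ with $E(\bar{\mathbf u})\le E(\mathbf u)-7\Gamma/8$. Build $\mathbf u'$ as follows. Follow $\bar{\mathbf u}$ for $\lfloor K/2\rfloor$ steps, move to the equilibrium $z(\theta/\sqrt K)$, rest there, and finally move to the required state at time $K$.

All endpoints of the two transfers tend to $x^e$. By controllability and the implicit function theorem, each transfer can be made in a fixed number of steps at cost $o(1)$.

The function $\ell_1(z(t))=\tilde\ell_1(z(t))$ is nonnegative and vanishes at $0$, so it is at most $Ct^2$ near $0$. Choose $\theta>0$ with $C\theta^2\le\Gamma/4$. Then
$$J_1^K(\mathbf u')-J_1^K(\mathbf u)\le-\tfrac58\Gamma+o(1),$$
$$J_i^K(\mathbf u')-J_i^K(\mathbf u)=\tfrac12\theta(\ell_i\circ z)'(0)\sqrt K+o(\sqrt K)\qquad(i\ge2).\qquad∎$$

The gap $\Gamma$ need not shrink with $N$. Take $x^+=u$ with states and inputs in $[-2,2]$, costs $\ell_1=u^2$ and $\ell_2=-u$, storage $\lambda_1=x^2/2$, terminal set $\{0\}$, and $x_0=1$. The efficient plans are $(t,\dots,t,0)$ with $t\in[0,2]$.

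Start with the plan having $J_1^N=1$, and use the rule "min 2" of [1]. Each step spends the fraction $1/(N-1)$ of the remaining bound on $J_1^N$. Hence $\sum_ku_k^2=1$, and $\Gamma=1$ for every $N$. So the error bound $\delta_1(N)+\delta_2(K)$ of scalar MPC with terminal conditions has no general analogue for these algorithms.

### A repair for every selection rule

Return to the setting of Section 2. Suppose any state can be steered to any state in exactly $M$ steps, so that (C) holds with $H=M$. Let $N>M$. We modify Algorithm 2 of [1] using a periodic terminal constraint, as in Angeli–Amrit–Rawlings (2012).

At time $0$, choose any efficient solution among the $N$-step paths from $x_0$ back to $x_0$. Extend it periodically to $(x_k^p,u_k^p)$, and let $r$ be its mean cost.

At time $k\ge1$, form a comparison plan by shifting the previous plan and appending $u^p_{k+N-1}$. Choose **any** plan that ends at $x^p_{k+N}$ and whose $J^N$ is at most that of the comparison plan. The comparison plan itself is always feasible.

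**Proposition 6.** Every such closed loop satisfies $L_{0,K}\le(K+2N)r$. Moreover, there is $w\in\Delta$ such that, for all $K$ and all paths from $x_0$,
$$w\cdot\big(L_{0,K}-J^K(x_0,\mathbf u')\big)\le(K/N+2)(G+M)+3M .$$

*Proof.* Let $\mathbf u^{(K)}$ be the plan at time $K$. By induction,
$$L_{0,K}+J^N(x_K,\mathbf u^{(K)})\le J^{K+N}(x_0,\mathbf u^p).\tag{10}$$
Since costs are nonnegative, this gives the first claim.

Apply Theorem 4(a) with $n=N-M$ and $y=r^*\ge0$, and then steer back to $x_0$. The resulting loop costs at most $Nr^*+(G+M)\mathbf 1$. Efficiency of the chosen loop gives $-N\tau(r)\le G+M$.

Let $w$ attain the maximum in (8). One period has $g^w$-cost $-N\tau(r)\le G+M$, and by (1) every path segment has $g^w$-cost at least $-M$. Add the rest of the current period to both sides of (10). The right side then consists of at most $K/N+2$ periods. So the closed loop has $g^w$-cost at most $(K/N+2)(G+M)+2M$, while the competitor has $g^w$-cost at least $-M$. ∎

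## 8. Sharpness and scope

**The order $1/N$ is optimal, whatever the stage weights.** Take $s=1$, $X=U=\{0,\dots,N\}$ and $f(x,u)=u$. Let $\ell(0,0)=0$ and $\ell(i,i+1)=-1/N$, and let every other move cost $2$.

The quantity $\ell(x,u)+(u-x)/N$ is zero on the first two kinds of move and at least $1$ on the others. So the optimal average is $0$.

From state $0$, climbing attains the smallest possible cost at all $N$ predicted steps. Hence MPC without terminal conditions, with any nonnegative stage weights whose first weight is positive, never rests at $0$. It makes an expensive move at least once every $N+1$ steps, so its average is at least $1/(N+1)$. After rescaling the cost to $(\ell+1)/3$, condition (C) holds with $H=1$ and the loss is at least $1/(3N+3)$. Thus neither $\delta_N$ nor $\varepsilon_N$ can be $o(1/N)$ uniformly over systems with $H=1$.

**The controller needs memory.** Take $X=U=\{1,2\}$ and $f(x,u)=u$. Resting at $1$ costs $(0,1)$, resting at $2$ costs $(1,0)$, and switching costs $(1,1)$. The Pareto front is the segment joining the first two vectors. A static feedback yields one of the three listed vectors as its average. So neither a static feedback nor a controller converging to an equilibrium can approach $(\frac12,\frac12)$. The controller of Section 2 does.

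**The benchmark $\mathcal A$ cannot be replaced by $\mathcal A(x_0)$.** Take $X=U=[0,1]$, $f=(1-u)x$ and $\ell=1-x(1+\sqrt u)/2$. From $x_0=1$, the input $u=0$ has average cost $1/2$.

For any horizon and any stage weights as above, the set of optimal input sequences is compact and is the same for all $x>0$. None starts with $u=0$, since raising that input to $t$ gains order $\sqrt t$ and loses $O(t)$. So $x_k\to0$, and the closed-loop average is $1$.

**Scope.** As in [1], the finite-horizon problems are assumed to be solved globally. The stability in Theorem 3 is practical rather than exact, as is usual without terminal conditions. I do not claim that the transient term $(s+1)N^2$ in Theorem 1 is optimal. For a single cost with an exponential turnpike property, the classical error bounds can be smaller than $1/N$.
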